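\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vy}{\underline{y}}
\newcommand{\vz}{\underline{z}}
\newcommand{\vc}{\underline{c}}
\newcommand{\vg}{\underline{\mathbf{g}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\arad}{\overline{\mathrm{rad}}^{2}}
\newcommand{\Rb}{R_{\mathrm{b}}}
\newcommand{\Ru}{R_{\mathrm{u}}}

\title{Multiple Packing:\\Lower Bounds via Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

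\begin{document}
\maketitle

\begin{abstract}
A multiple packing is a subset of $\bR^n$ with at most $L-1$ points in every ball of radius $\sqrt{nN}$. Blinovsky stated lower bounds on the rate of such sets, both under a power constraint and in the whole space. Zhang and Vatedka proved these bounds using Gaussian error exponents, and also using large deviations. We prove them by comparing volumes. Under the power constraint, a single linear map sends all bad lists into one Euclidean ball, and the rate is read off from the determinant of the map and the radius of the ball. The only outside ingredient is the volume of a ball, with Stirling's formula. The argument gives explicit bounds for every dimension and every list size, and it works under the stronger average-radius condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns \emph{multiple packings} of Euclidean balls. Fix $N>0$ and an integer $L\ge2$. A set $\cC\subset\bR^n$ is a multiple packing if no ball of radius $\sqrt{nN}$ contains $L$ of its points. The case $L=2$ is sphere packing. In the language of coding theory, $\cC$ can be decoded to a list of size $L-1$ against every noise vector of norm at most $\sqrt{nN}$. One wants $\cC$ to be as dense as possible when $n$ is large.

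\subsection{Bounded packings}
Suppose that all points have norm at most $\sqrt{nP}$, and let $C_{L-1}(P,N)$ be the largest asymptotic value of $\frac1n\ln|\cC|$. For $N\le\frac{L-1}{L}P$, the best lower bound known to us is
\begin{align}
C_{L-1}(P,N)\ \ge\ \Rb\coloneqq\frac12\left[\ln\frac{(L-1)P}{LN}+\frac1{L-1}\ln\frac{P}{L(P-N)}\right]. \label{eqn:bdd}
\end{align}
It was stated by Blinovsky \cite{Bli99}. Zhang and Vatedka pointed out gaps in his argument and gave two proofs. The first is the proof of the main theorem of \cite{ZV24}. It passes through higher-order Voronoi regions and the expurgated list-decoding exponent of a Gaussian channel. The second \cite{ZV22} is the simplest earlier proof that we know. It analyzes the average radius of a random spherical code by Gallager's bounding trick \cite{Gal65} and large deviations.

\subsection{Unbounded packings}
Without the power constraint, one counts points per unit volume, and the corresponding quantity is $C_{L-1}(N)$. The bound is
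\begin{align}
C_{L-1}(N)\ \ge\ \Ru\coloneqq\frac12\ln\frac{L-1}{2\pi eNL}-\frac{\ln L}{2(L-1)}. \label{eqn:unbdd}
\end{align}
It was stated in \cite{Bli05}. It is proved in \cite{ZV24} through error exponents of point processes, and in \cite{ZV23} through Cram\'er's theorem and Laplace's method.

\section{Our results}
\label{sec:results}

We give short, self-contained proofs of \eqref{eqn:bdd} and \eqref{eqn:unbdd} for the full range of parameters. The rates are not new. Our proofs give them in a non-asymptotic form, with constants that do not depend on $L$, $P$ or $N$.
\begin{itemize}
\item For every $n$, there is a bounded packing with at least $e^{n\Rb}/(18n)$ points (Theorem~\ref{thm:bdd}).
\item For every $n$, there is an unbounded packing with at least $e^{n\Ru}/6$ points per unit volume (Theorem~\ref{thm:unbdd}).
\end{itemize}
As in \cite{ZV22,ZV23}, these packings satisfy the average-radius condition.

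The key inequality of \cite{ZV24}, between error probability and Chebyshev radius, is not needed here. It too has a short proof, which we record as Proposition~\ref{prop:ee}. We do not revisit the achievable error exponents computed in that paper.

\section{Our techniques}
\label{sec:techniques}

We pick points at random and delete one from each bad list. This is the standard alteration method \cite[Ch.~3]{AS16}, used for the present problem in \cite{ZV22,ZV23}. Its outcome depends only on the probability that $L$ random points form a bad list, and our contribution is the way this probability is bounded.

We draw the points from the solid ball, so that the probability is a ratio of volumes in $\bR^{nL}$. We then slide each list toward the origin by a fixed fraction of its centroid. This operation is linear, its determinant is evident, and it moves every bad list into one ball of $\bR^{nL}$.

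\section{Organization of the paper}
Sections~\ref{sec:notation} and~\ref{sec:def} contain the notation and two elementary facts. Both lower bounds are proved in Section~\ref{sec:lb}. Section~\ref{sec:ee}, which is independent of Section~\ref{sec:lb}, treats the error probability inequality. Section~\ref{sec:open} mentions what remains open.

\section{Notation}
\label{sec:notation}

Vectors in $\bR^n$ are underlined, and $\norm{\cdot}$ is the Euclidean norm. The closed ball of radius $r$ about the origin of $\bR^k$ is $\cB^k(r)$. The symbol $|\cdot|$ means cardinality for finite sets and volume otherwise. A \emph{list} $X=(\vx_1,\dots,\vx_L)$ of points of $\bR^n$ is regarded as one vector in $\bR^{nL}$. The \emph{diagonal}
\[
\cD\coloneqq\{(\vz,\dots,\vz):\vz\in\bR^n\}\subset\bR^{nL}
\]
has dimension $n$. Its orthogonal complement $\cD^\perp$ consists of the lists whose points sum to zero. Throughout,
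\[
N'\coloneqq\frac{LN}{L-1}.
\]

\section{Basic definitions and facts}
\label{sec:def}

\begin{definition}[Multiple packing]
A set $\cC\subset\bR^n$ is an \emph{$(N,L-1)$-multiple packing} if each closed ball of radius $\sqrt{nN}$ holds at most $L-1$ points of $\cC$. We write $C_{L-1}(P,N)$ for the $\limsup$, as $n\to\infty$, of the supremum of $\frac1n\ln|\cC|$ over such sets $\cC\subset\cB^n(\sqrt{nP})$. We define $C_{L-1}(N)$ likewise, allowing all $\cC\subset\bR^n$ and replacing $|\cC|$ by the density $\limsup_{r\to\infty}|\cC\cap\cB^n(r)|/|\cB^n(r)|$.
\end{definition}

\begin{definition}[Average radius]
The \emph{centroid} and the \emph{average squared radius} of a list $X$ are
\[
\vc\coloneqq\frac1L\sum_{i=1}^L\vx_i,\qquad \arad(X)\coloneqq\frac1L\sum_{i=1}^L\norm{\vx_i-\vc}^2 .
\]
The list is \emph{bad} if $\arad(X)\le nN$. A set is an \emph{average-radius packing} if no $L$ distinct points of it form a bad list.
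\end{definition}

Expanding the squares and using $\sum_i(\vx_i-\vc)=0$ gives the variance identity
\begin{align}
\frac1L\sum_{i=1}^L\norm{\vx_i-\vy}^2=\arad(X)+\norm{\vc-\vy}^2\qquad\text{for all }\vy\in\bR^n. \label{eqn:var}
\end{align}
So a list inside a ball of radius $\sqrt{nN}$ is bad. Hence \emph{every average-radius packing is an $(N,L-1)$-multiple packing}.

We also need the volume of a ball. For every integer $k\ge1$ and every $t>0$,
\begin{align}
\frac{(2\pi et)^{k/2}}{3\sqrt k}\ \le\ |\cB^k(\sqrt{kt})|\ \le\ (2\pi et)^{k/2}. \label{eqn:vol}
\end{align}
Indeed, the volume equals $(\pi kt)^{k/2}/\Gamma(\frac k2+1)$. Stirling's formula \cite[6.1.38]{AS64} says that $\Gamma(\frac k2+1)=(\frac k{2e})^{k/2}\sqrt{\pi k}\,e^{\theta/(6k)}$ for some $\theta\in(0,1)$, and $\sqrt\pi\,e^{1/6}<3$.

\section{Lower bounds on list-decoding capacity via volume}
\label{sec:lb}

\begin{theorem}
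\label{thm:bdd}
Let $L\ge2$ and $0<N\le\frac{L-1}{L}P$. For every $n\ge1$, the ball $\cB^n(\sqrt{nP})$ contains an average-radius packing with at least $e^{n\Rb}/(18n)$ points. In particular, $C_{L-1}(P,N)\ge\Rb$.
\end{theorem}

\subsection{Expurgation}

\begin{lemma}
\label{lem:exp}
Let $\cK\subset\bR^n$ be a ball or a cube, and let $T>0$. Suppose that $L$ independent uniform points of $\cK$ form a bad list with probability $p\le T^{-(L-1)}$. Then $\cK$ contains an average-radius packing with at least $T/2$ points.
\end{lemma}

\begin{proof}
Draw $M=\lceil T\rceil$ independent uniform points of $\cK$. They are almost surely distinct. Since $M-1<T$, the expected number of bad $L$-subsets is
\[
\binom ML\,p\le\frac{M(M-1)^{L-1}}{L!\,T^{L-1}}\le\frac M2 .
\]
Take an outcome with distinct points and at most $M/2$ bad subsets, and delete one point from each bad subset.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdd}}

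Let $\cA\subset\bR^{nL}$ be the set of bad lists with all points in $\cB^n(\sqrt{nP})$. Define $s>0$ and a linear map $\Phi$ of $\bR^{nL}$ by
\[
s^2\coloneqq\frac{N}{(L-1)(P-N)},\qquad
\Phi(X)\coloneqq\bigl(\vx_1-(1-s)\vc,\ \dots,\ \vx_L-(1-s)\vc\bigr).
\]
The hypothesis $N\le\frac{L-1}LP$ says exactly that $s\le1$. The map $\Phi$ fixes $\cD^\perp$ pointwise and multiplies $\cD$ by $s$, so $\det\Phi=s^n$.

Let $X\in\cA$. Identity \eqref{eqn:var} with $\vy=0$ gives $\norm{\vc}^2\le nP-\arad(X)$. The same identity with $\vy=(1-s)\vc$ then gives
\begin{align}
\frac1L\norm{\Phi(X)}^2
&=\arad(X)+s^2\norm{\vc}^2 \notag\\
&\le(1-s^2)\,\arad(X)+s^2nP \label{eqn:key}\\
&\le nN+s^2n(P-N)=nN'. \notag
\end{align}
Thus $\Phi(\cA)\subset\cB^{nL}(\sqrt{nLN'})$. By \eqref{eqn:vol}, a uniformly random list is bad with probability
\[
p=\frac{|\cA|}{|\cB^n(\sqrt{nP})|^L}
\le\frac{s^{-n}\,|\cB^{nL}(\sqrt{nLN'})|}{|\cB^n(\sqrt{nP})|^L}
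\le(3\sqrt n)^L\left[\frac1{s^2}\left(\frac{N'}P\right)^{L}\right]^{n/2}.
\]
The quantity in brackets equals
\[
\frac{L(P-N)}{P}\left(\frac{LN}{(L-1)P}\right)^{L-1}=e^{-2(L-1)\Rb}.
\]
Also $(3\sqrt n)^L\le(9n)^{L-1}$, because $L\le2(L-1)$. So Lemma~\ref{lem:exp} applies with $T=e^{n\Rb}/(9n)$, and the theorem follows. \qed

\begin{remark}
Any $s\in(0,1]$ gives a bound, with the bracket replaced by $s^{-2}\bigl((N+s^2(P-N))/P\bigr)^L$. The value of $s$ chosen above minimizes this expression.
\end{remark}

\begin{remark}
Codes on the sphere achieve the same rate. Multiply $P$ and $N$ by $\frac{n+1}{n}$, which leaves $\Rb$ unchanged, and apply the theorem. Then append to each point $\vx$ the coordinate $\sqrt{(n+1)P-\norm{\vx}^2}$. The new points lie on the sphere of radius $\sqrt{(n+1)P}$ in $\bR^{n+1}$. Appending a coordinate cannot decrease $\arad$, so every list of distinct points has $\arad>(n+1)N$.
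\end{remark}

\subsection{Connections to \cite{ZV22}}

The passage to the average radius, the use of \eqref{eqn:var} and the expurgation step all appear in \cite{ZV22}. That paper also considers random codes in the ball, but it obtains \eqref{eqn:bdd} from spherical codes.

The difference lies in the estimate of $p$. Inequality \eqref{eqn:key} combines the radius constraint and the power constraint with weights $1-s^2$ and $s^2$. It may be seen as a geometric counterpart of the exponential tilting behind Gallager's trick and Cram\'er's theorem. For a uniform distribution, however, the combined constraint simply describes an ellipsoid. There is no shell distribution to dominate by a product density, no exponential moment to compute and no rate function to optimize. The large deviation analysis in \cite{ZV22} also shows that the rate is exact for that random ensemble, which the lower bound does not require.

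\subsection{Unbounded packings}

We expurgate in a cube and repeat the result periodically, as in \cite{ZV23}. Again the probability estimate becomes a direct volume computation, now for a cylinder.

\begin{theorem}
\label{thm:unbdd}
Let $L\ge2$ and $N>0$. For every $n\ge1$, there is a periodic average-radius packing in $\bR^n$ of density at least $e^{n\Ru}/6$. In particular, $C_{L-1}(N)\ge\Ru$.
\end{theorem}

\begin{proof}
Put $d=2\sqrt{nLN}$, $a=nd$ and $\cK=[0,a]^n$. Let $X\in\cK^L$ be bad. Its projection onto $\cD$ is $(\vc,\dots,\vc)$ with $\vc\in\cK$, and so lies in a fixed $n$-dimensional cube of side $\sqrt L\,a$. Its projection onto $\cD^\perp$, a space of dimension $n(L-1)$, has squared norm $L\,\arad(X)\le n(L-1)N'$. By \eqref{eqn:vol}, a uniformly random list in $\cK$ is therefore bad with probability
\[
p\le\frac{(\sqrt L\,a)^n\,(2\pi eN')^{n(L-1)/2}}{a^{nL}}=\bigl(a^ne^{n\Ru}\bigr)^{-(L-1)}.
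\]
Lemma~\ref{lem:exp} gives an average-radius packing $\cC_0\subset\cK$ with $|\cC_0|\ge\frac12a^ne^{n\Ru}$.

Let $\cC=\cC_0+(a+d)\bZ^n$. A list of distinct points within one translate of $\cC_0$ is not bad. A list that meets two translates has two points at distance at least $d$. Their squared distances to the centroid sum to at least $d^2/2$, so $\arad\ge d^2/(2L)>nN$, and this list is not bad either. Finally, the density of $\cC$ is
\[
\frac{|\cC_0|}{(a+d)^n}\ge\frac{e^{n\Ru}}{2(1+1/n)^n}\ge\frac{e^{n\Ru}}6. \qedhere
\]
\end{proof}

\section{List-decoding error probability and Chebyshev radius}
\label{sec:ee}

Let $\vx_1,\dots,\vx_L\in\bR^n$ be distinct. One of them is chosen uniformly and sent through additive noise $\vg\sim\mathcal N(0,\sigma^2I_n)$. The maximum likelihood $(L-1)$-list-decoder fails when the transmitted point is the one farthest from the output. Let $P_{\mathrm e}$ be the probability of failure. Let $r$ be the \emph{Chebyshev radius} of the points, that is, the radius of the smallest ball containing them.

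Zhang and Vatedka \cite{ZV24} show that $P_{\mathrm e}\ge\exp(-r^2/(2\sigma^2)-o(n))$ when the norms are $O(\sqrt n)$ and the pairwise distances are $\Omega(\sqrt n)$. The next statement implies this, because $r=O(\sqrt n)$ in their setting, and it needs no lower bound on the distances. The proof is the familiar change-of-measure argument. An analogue for discrete channels is in \cite[Sec.~II]{BD19}.

\begin{proposition}
\label{prop:ee}
We have $P_{\mathrm e}\ge\frac1L\exp\bigl(-\frac{r^2}{2\sigma^2}-\frac{\sqrt L\,r}{\sigma}\bigr)$.
\end{proposition}

\begin{proof}
Translate the points so that $\norm{\vx_i}\le r$ for all $i$. Let $\varphi$ be the density of $\vg$, and put $W(\vy)=(\sum_j\langle\vy,\vx_j\rangle^2)^{1/2}$. For each $i$,
\[
\varphi(\vy-\vx_i)=\varphi(\vy)\exp\left(\frac{2\langle\vy,\vx_i\rangle-\norm{\vx_i}^2}{2\sigma^2}\right)
\ge\varphi(\vy)\exp\left(-\frac{r^2}{2\sigma^2}-\frac{W(\vy)}{\sigma^2}\right).
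\]
For almost every output $\vy$, the decoder omits the unique index that minimizes $\varphi(\vy-\vx_i)$. By Jensen's inequality,
\[
LP_{\mathrm e}=\int_{\bR^n}\min_i\varphi(\vy-\vx_i)\,\mathrm d\vy
\ge\exp\left(-\frac{r^2}{2\sigma^2}-\frac{\mathbb E\,W(\vg)}{\sigma^2}\right).
\]
It remains to note that $(\mathbb E\,W(\vg))^2\le\mathbb E[W(\vg)^2]=\sigma^2\sum_j\norm{\vx_j}^2\le L\sigma^2r^2$.
\end{proof}

\section{Open questions}
\label{sec:open}

The upper bound $C_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN}$ (see \cite{BF63,ZV22}) is the first term of $\Rb$. It is not known to us whether the second term can be improved for any fixed $L$. Our proof uses only the average radius, so it also leaves open the question from \cite{ZV22} of whether ordinary multiple packings can have a higher rate than average-radius packings.

\end{document}
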